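\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rect}{\chi_{\square}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Coloring Spatial Homothets and Four-Dimensional Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a convex body $Q$, we want to color $n$ points so that no homothet of $Q$ containing two or more of them is monochromatic. In the plane four colors suffice for every $Q$ (Cardinal and Korman). We show that in three dimensions there is a dichotomy. If $Q$ is a polytope, then $\exp(O(\log n/\log\log n))$ colors suffice. More precisely, the worst-case number of colors is polynomially equivalent to the one for axis-parallel rectangles in the plane. If $Q$ is any other convex body, then $n$ colors may be necessary, and this is also true in all higher dimensions. Along the way we reduce the coloring of four-dimensional hypergraphs to the case of rectangles. We deduce the same dichotomy for conflict-free coloring, $k$-strong conflict-free coloring and choosability.
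\end{abstract}

\section{Introduction}

A set of points and a family of ranges define a hypergraph, whose hyperedges are the subsets cut out by the ranges. Colorings of these hypergraphs are studied in connection with frequency assignment~\cite{ELRS,HPS} and with the decomposition of multiple coverings. When the ranges are the homothets of a planar convex body, the shape of the body makes no difference to the basic bound. Extending a theorem of Smorodinsky on disks~\cite{Smo}, and using Schnyder's theorem~\cite{Sch} for the second item, Cardinal and Korman obtained the following.

\begin{theorem}[\cite{CK}]
\begin{itemize}
\item For every convex body in the plane, the primal and dual hypergraphs defined by its homothets are $4$-colorable.
\item Hypergraphs of dimension at most three are $4$-colorable.
\end{itemize}
\end{theorem}

Both statements rest on planarity, and both fail one dimension higher. It is classical that Delaunay graphs for balls in $\R^3$ can be complete (see~\cite{EK}), and Trotter and Wang~\cite{TW} showed that graphs of dimension four have unbounded chromatic number. For polytopes, monotone subsequences give colorings with $O(n^{1-\delta})$ colors, for some $\delta>0$. We are not aware of a published subpolynomial bound even for the cube, or of a description of the bodies that behave like the ball.

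The other well-studied case without planarity is that of axis-parallel rectangles. Two points of a planar set are adjacent in its \emph{rectangle Delaunay graph} if some closed axis-parallel rectangle contains them and no other point of the set. Let $\rect(n)$ be the largest chromatic number of such a graph on at most $n$ points. After a long series of papers, including~\cite{HPS,CPST,Chan}, Tomon and Keller recently proved the lower and the upper bound below, respectively.

\begin{theorem}[\cite{Tom,Kel}]\label{thm:rect}
$\exp(\Omega(\sqrt{\log n}))\le \rect(n)\le \exp(O(\log n/\log\log n))$.
\end{theorem}

\paragraph{Our results.}
Let $c_Q(n)$ be the least number of colors with which any set of at most $n$ points can be colored so that no homothet of $Q$ containing two or more of the points is monochromatic. We classify all convex bodies in space.

\begin{theorem}\label{thm:main}
Let $Q$ be a convex body in $\R^3$.
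\begin{itemize}
\item If $Q$ is a polytope, there is a constant $C=C(Q)$ such that
\[
\rect(n)\le c_Q(n)\le \rect(n)^{C}\qquad\text{for all } n\ge 2 .
\]
In particular, $c_Q(n)\le\exp(O(\log n/\log\log n))$.
\item If $Q$ is not a polytope, then $c_Q(n)=n$ for all $n$.
\end{itemize}
\end{theorem}

There is thus no intermediate behavior: the growth of $c_Q(n)$ is never bounded, polylogarithmic, or a power of $n$ with exponent strictly between $0$ and $1$. We make no smoothness or genericity assumption on $Q$.

In Section~\ref{sec:four} we reduce four-dimensional hypergraphs to rectangles. In Section~\ref{sec:poly} we reduce arbitrary polytopes to four-dimensional hypergraphs, which gives the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:lb} contains both lower bounds, and extends the second one to every dimension $d\ge3$. Other kinds of colorings are treated in Section~\ref{sec:appl}. We use Theorem~\ref{thm:rect} as a black box.

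We do not close the gap in Theorem~\ref{thm:rect}. We also do not determine the growth of $c_Q(n)$ for polytopes of dimension four or more, and we treat the dual problem, in which the homothets are colored, only for tetrahedra.

\paragraph{Definitions.}
A \emph{convex body} is a compact convex set with nonempty interior. Its \emph{homothets} are the sets $\lambda Q+t$ with $\lambda>0$. The \emph{primal hypergraph} of a finite point set $S$ has the intersections of $S$ with the homothets of $Q$ as hyperedges. Its hyperedges of size two form the \emph{Delaunay graph} of $S$. A coloring of a hypergraph is \emph{proper} if no hyperedge of size at least two is monochromatic.

A hypergraph has \emph{dimension at most $d$} if its vertex-edge incidence poset has dimension at most $d$. In that case its vertices can be placed in $\R^d$ so that each hyperedge is cut out by an orthant $\{p: p\le a\}$, where $\le$ is the coordinatewise order.

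Throughout, $L=1+\lfloor\log_2 n\rfloor$. We use repeatedly that the chromatic number of a union of graphs is at most the product of their chromatic numbers.

\section{Coloring Four-Dimensional Hypergraphs}\label{sec:four}

Our basic tool is the halving argument behind interval trees, which was used for coloring rectangles in~\cite{Smo}.

\begin{lemma}\label{lem:int}
Any family of at most $n$ closed intervals can be split into at most $L$ classes, and each class into \emph{bundles}, so that the intervals of a bundle have a common point, and intervals from different bundles of the same class are disjoint.
\end{lemma}
\begin{proof}
Let $c$ be a median of the endpoints. The intervals containing $c$ form the first class, which is a single bundle. At most half of the intervals lie entirely to the left of $c$, and at most half entirely to its right. Treat these two families recursively, using the same remaining classes for both.
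\qed\end{proof}

The bundles of a class are ordered from left to right. We will assign $t$ intervals to every vertex of a graph and apply the lemma to each of the $t$ families. This gives at most $L^t$ combined \emph{classes}. A \emph{cell} is a maximal set of vertices of a class that share their bundle in each of the $t$ families. Suppose that adjacent vertices have intersecting intervals in every family. Then each edge inside a class lies inside a cell, so all cells of a class can be colored from the same palette.

Let $S\subset\R^4$ be a set of at most $n$ points, no two of which agree in any coordinate. Define a directed graph $D(S)$ by putting $u\to v$ if
\[
u_1>v_1,\quad u_2>v_2,\quad u_3<v_3,\quad u_4<v_4,
\]
and no $p\in S$ satisfies
\begin{equation}\label{eq:block}
p_1<u_1,\quad p_2<u_2,\quad p_3<v_3,\quad p_4<v_4 .
\end{equation}

\begin{lemma}\label{lem:D}
$\chi(D(S))\le L^2\rect(n)+1$.
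\end{lemma}
\begin{proof}
The vertices with no in-neighbor are independent, and get a color of their own. To every other vertex $v$ we assign the two intervals
\[
I_j(v)=\Big[v_j,\ \max_{u\to v}u_j\Big],\qquad j=1,2 .
\]
If $u\to v$ and both have intervals, then $u_j\in I_j(u)\cap I_j(v)$. It therefore suffices to color a cell $Y$ with $\rect(n)$ colors. Let $c_j$ be a common point of the intervals $I_j(v)$, $v\in Y$.

We claim that if $q,p\in Y$ satisfy $q_3<p_3$ and $q_4<p_4$, then $q_1>p_1$ and $q_2>p_2$. By symmetry, suppose that $q_1<p_1$. Let $w$ be the in-neighbor of $p$ with the largest second coordinate. Then $q_1<p_1<w_1$, so $q\ne w$, and $q_2\le c_2\le w_2$. Hence $q$ satisfies~\eqref{eq:block} for the arc $w\to p$, a contradiction.

Now project $Y$ to its last two coordinates, and let $u\to v$ be an arc in $Y$. Suppose that some $p\in Y$ has $u_3<p_3<v_3$ and $u_4<p_4<v_4$. The claim gives $p_1<u_1$ and $p_2<u_2$, so $p$ satisfies~\eqref{eq:block}, which is impossible. Thus $uv$ is an edge of the rectangle Delaunay graph of the projection.
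\qed\end{proof}

\begin{theorem}\label{thm:four}
Every hypergraph of dimension at most four on $n$ vertices has a proper coloring with $9\,(L^2\rect(n)+1)^3$ colors.
\end{theorem}
\begin{proof}
Enlarge the orthants slightly, and perturb the vertices so that no two agree in a coordinate. An orthant containing two or more vertices can be shrunk in one coordinate until it contains exactly two. So it suffices to color the graph of pairs that are cut out by orthants.

Consider first the edges in which one endpoint is the larger in at least three coordinates. Suppose that $v$ exceeds two of its neighbors $u,u'$ in the same three coordinates, and that $u$ is smaller than $u'$ in the remaining one. Then every orthant containing $v$ and $u'$ contains $u$, a contradiction. So these edges can be oriented with out-degree at most four, and they form a $9$-colorable graph.

In every other edge, each endpoint is the larger in two coordinates. There are three ways to split the coordinates into two pairs, and Lemma~\ref{lem:D} applies to each.
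\qed\end{proof}

The map $(x,y)\mapsto(x,-x,y,-y)$ turns rectangles into orthants, so $\rect(n)$ colors can be necessary. A homothet of a tetrahedron is given by four linear inequalities with fixed left-hand sides. Hence Theorem~\ref{thm:four} covers both the primal and the dual problem for tetrahedra.

\section{Coloring Primal Hypergraphs of Polytopes}\label{sec:poly}

A general polytope may have many facets, and many of them can meet at a vertex. We will show that at most two facets have to be treated exactly for any one Delaunay edge. The others are replaced by a narrow double cone around the edge. We first color the two kinds of graphs that arise in this way.

Fix $\eps=1/12$ and linear coordinates $(s,\alpha,\beta)$ on $\R^3$. Write
\[
\delta(p,q)=|\alpha_p-\alpha_q|+|\beta_p-\beta_q|,
\qquad
p\prec q\iff s_q-s_p>\delta(p,q).
\]
An arc $u\to v$ between distinct points has \emph{length} $s_v-s_u$. It is \emph{flat} if $\delta(u,v)\le\eps(s_v-s_u)$, and then $u\prec v$. Let $G$ be a directed graph on a set $S$ of at most $n$ points, all of whose arcs are flat.
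\begin{itemize}
\item $G$ has \emph{type A} if no vertex has two out-neighbors $v,v'$ with $v\prec v'$.
\item $G$ has \emph{type B} if $\alpha$ and $\beta$ are both injective on $S$, and for every arc $u\to v$ we have $\alpha_u>\alpha_v$ and $\beta_u<\beta_v$, and no $p\in S$ satisfies
\begin{equation}\label{eq:B}
u\prec p\prec v,\qquad \alpha_p\le\alpha_u,\qquad \beta_p\le\beta_v .
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:A}
Graphs of type A have chromatic number $O(L^4)$.
\end{lemma}
\begin{proof}
The vertices with no out-neighbor get a color of their own. For every other vertex $u$, let $R(u)$ be the length of a shortest arc $u\to w$. If $u\to v$ has length $r$, then $w\not\prec v$ gives $r-R(u)\le\eps(r+R(u))$, and so $r\le2R(u)$. Assign to $u$ the three intervals
\[
[s_u,\,s_u+2R(u)],\qquad [\alpha_u\pm2\eps R(u)],\qquad [\beta_u\pm2\eps R(u)].
\]
The coordinates of an out-neighbor of $u$ lie in these intervals, so adjacent vertices have intersecting intervals. It remains to color a cell with $O(L)$ colors.

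Let $c$ be a point whose coordinates lie in the respective intervals of all vertices of the cell, and put $d(u)=s_c-s_u\in[0,2R(u)]$. The vertices with no out-neighbor in the cell take one color. Let $Y$ be the rest of the cell. Each $u\in Y$ satisfies
\[
R(u)\le d(u)\le 2R(u),\qquad \delta(u,c)\le4\eps R(u)\le 4\eps\, d(u).
\]
Give $u$ the label $i(u)=\lfloor\log_2d(u)\rfloor$. For an arc $u\to v$ in $Y$ we have $d(v)\le d(u)-R(u)\le d(u)/2$, so $i(v)<i(u)$. If $p,q\in Y$ and $i(p)\ge i(q)+2$, then $d(p)>2d(q)$, and
\[
s_q-s_p>d(p)/2=6\eps\, d(p)\ge\delta(p,q).
\]
So $p\prec q$. Therefore the labels of two out-neighbors in $Y$ of the same vertex differ by at most one.

Split $Y$ into two parts by the parity of the label. Within a part, all out-neighbors of $u$ have the same label $j(u)\ne i(u)$. We finish with the bit trick of Cole and Vishkin~\cite{CV}. At most $n$ labels occur, so they can be encoded by distinct strings of $L$ bits. Color $u$ by the first position in which the strings of $i(u)$ and $j(u)$ differ, together with the bit of $i(u)$ in that position. Vertices with no out-neighbor in their part get an extra color. If $u\to v$ and both chose the same position, then their bits differ, because $i(v)=j(u)$. So each part is colored with $2L+1$ colors.
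\qed\end{proof}

\begin{lemma}\label{lem:B}
Graphs of type B have chromatic number at most $L^2(L^2\rect(n)+1)$.
\end{lemma}
\begin{proof}
Let $r^+(p)$ and $r^-(p)$ be the lengths of the shortest arcs leaving and entering $p$, or $0$ if there is no such arc. For an arc $u\to v$ of length $r$, put $a=\alpha_u-\alpha_v$ and $b=\beta_v-\beta_u$. We claim that
\begin{equation}\label{eq:control}
b\le2\eps\, r^+(u),\qquad a\le2\eps\, r^-(v).
\end{equation}
The first inequality follows from flatness if $r\le 2r^+(u)$. Otherwise, let $u\to w$ be a shortest arc. Then $s_v-s_w>r/2>\delta(w,v)$, so $u\prec w\prec v$. We also have $\alpha_w<\alpha_u$. Since $w$ does not satisfy~\eqref{eq:B}, we get $\beta_w>\beta_v$, and so $b<\beta_w-\beta_u\le\eps r^+(u)$. The second inequality is symmetric: reverse $s$ and all arcs, and exchange $\alpha$ with $\beta$.

Put $z=s+\alpha+\beta$ and $x=s-\alpha-\beta$, and assign to each $p\in S$ the intervals
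\[
I(p)=[z_p,\ z_p+r^+(p)/2],\qquad J(p)=[x_p-r^-(p)/2,\ x_p].
\]
Fix one of the $L^2$ classes $Y$ given by Lemma~\ref{lem:int}. Number the bundles from left to right. For $p\in Y$, let $Z(p)$ and $X(p)$ be the numbers of the bundles of $I(p)$ and $J(p)$.

Let $u\to v$ be an arc in $Y$. Both $z_v-z_u$ and $x_v-x_u$ are at least $(1-\eps)r>r/2$. Hence $I(u)$ lies strictly to the left of $I(v)$, and $J(u)$ lies strictly to the left of $J(v)$. So $Z(u)<Z(v)$ and $X(u)<X(v)$.

We claim that no $p\in Y$ satisfies
\begin{equation}\label{eq:exact}
\alpha_p<\alpha_u,\qquad Z(p)>Z(u),\qquad \beta_p<\beta_v,\qquad X(p)<X(v).
\end{equation}
Indeed, $Z(p)>Z(u)$ and~\eqref{eq:control} give $z_p-z_u>r^+(u)/2\ge2b$. Since $\beta_p-\beta_u<b$, we obtain
\[
s_p-s_u>(\alpha_u-\alpha_p)+(\beta_u-\beta_p)+2b\ge\delta(u,p).
\]
Likewise, $X(p)<X(v)$ gives $x_v-x_p>r^-(v)/2\ge 2a$. Since $\alpha_p-\alpha_v<a$, we obtain
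\[
s_v-s_p>(\alpha_v-\alpha_p)+(\beta_v-\beta_p)+2a\ge\delta(p,v).
\]
Thus $p$ satisfies~\eqref{eq:B}, a contradiction.

Finally, for a sufficiently small $\eta>0$, map $Y$ to $\R^4$ by
\[
\varphi(p)=\big(\alpha_p,\ -Z(p)-\eta\alpha_p,\ \beta_p,\ X(p)-\eta\beta_p\big).
\]
No two images agree in a coordinate. The point $\varphi(u)$ exceeds $\varphi(v)$ in the first two coordinates, and is smaller in the last two. If $\varphi(p)$ satisfied~\eqref{eq:block} for this pair, we would have $Z(p)-Z(u)>\eta(\alpha_u-\alpha_p)>0$ and $X(v)-X(p)>\eta(\beta_v-\beta_p)>0$, which is~\eqref{eq:exact}. So $G[Y]$ is isomorphic to a subgraph of $D(\varphi(Y))$, and Lemma~\ref{lem:D} applies.
\qed\end{proof}

\subsection{Decomposing the Delaunay graph}

Let $Q=\{p: f_i(p)\le h_i \text{ for } i=1,\dots,m\}$, with one linear form $f_i$ for each facet. We say that $S$ is in \emph{general position} if every $f_i$ is injective on $S$. Each hyperedge is cut out by a homothet with no point of $S$ on its boundary, so a small perturbation of $S$ destroys no hyperedge. We therefore assume general position. As in the plane~\cite{CK}, it is then enough to color the Delaunay graph.

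\begin{lemma}\label{lem:shrink}
Every hyperedge of size at least two contains a Delaunay edge.
\end{lemma}
\begin{proof}
Let the hyperedge be cut out by a homothet $\{f_i\le h'_i\}$ that has it in its interior. Shrink this homothet towards an interior point $c$. Two points $p\neq q$ of the hyperedge can leave at the same moment only if
\[
(h'_i-f_i(p))(h'_j-f_j(c))=(h'_j-f_j(q))(h'_i-f_i(c))
\]
for some $i,j$. For $i=j$ this is excluded by general position. For $i\ne j$ it is a nontrivial affine equation in $c$. So for a generic $c$ the points leave one at a time, and at some moment exactly two remain.
\qed\end{proof}

\begin{lemma}\label{lem:decomp}
There is a constant $N=N(Q)$ such that the Delaunay graph of any set in general position is a union of at most $N$ graphs, each of type A or B in suitable linear coordinates.
\end{lemma}
\begin{proof}
Call a pair $(u,v)\in Q\times Q$ \emph{rigid} if no point of $Q$ lies on all the facets that contain $u$ or $v$. A rigid pair has $u\ne v$. A facet containing the terms of a sequence also contains its limit, so the rigid pairs form a compact set $M$.

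Let $uv$ be a Delaunay edge, cut out by a homothet $Q'$. Among the homothets contained in $Q'$ that contain $u$ and $v$, choose a smallest one, $Q''$. The homothety taking $Q''$ to $Q$ takes $(u,v)$ to a rigid pair. Otherwise, we could shrink $Q''$ slightly towards a point common to all its facets through $u$ or $v$, without losing $u$ or $v$.

Fix $(u_0,v_0)\in M$. Let $w=v_0-u_0$, and let $T$ be the set of facets containing both $u_0$ and $v_0$. Two distinct points lie on at most two facets, so $|T|\le2$. Choose linear coordinates $(s,\alpha,\beta)$ in which $w=(1,0,0)$ and in which the forms $f_i$, $i\in T$, are positive multiples of distinct forms among $\alpha,\beta$. Choose $\eta>0$ so that, for all $i\notin T$,
\[
\eta<|f_i(w)|\ \text{ if } f_i(w)\ne0,
\qquad
4\eta<h_i-f_i(u_0)\ \text{ if } f_i(w)=0 .
\]
This is possible because in the second case $f_i(u_0)=f_i(v_0)<h_i$. Each form $f_i-f_i(w)s$ is a combination of $\alpha$ and $\beta$. After multiplying $\alpha$ and $\beta$ by a large constant, we may thus assume that
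\begin{equation}\label{eq:approx}
|f_i(q-p)-f_i(w)(s_q-s_p)|\le\eta\,\delta(p,q)\qquad\text{for all } i,\,p,\,q .
\end{equation}
Now choose an open neighborhood $U$ of $(u_0,v_0)$ in $M$ such that, for $(u,v)\in U$, the arc $u\to v$ is flat and has length at most $2$, and $h_i-f_i(u)>2\eta$ whenever $i\notin T$ and $f_i(w)=0$.

Let $(u,v)\in U$ and $u\prec p\prec v$. By~\eqref{eq:approx}, we have $f_i(p)\le h_i$ for every $i\notin T$:
\begin{itemize}
\item if $f_i(w)<0$, then $f_i(p)<f_i(u)\le h_i$;
\item if $f_i(w)>0$, then $f_i(p)<f_i(v)\le h_i$;
\item if $f_i(w)=0$, then $f_i(p)\le f_i(u)+\eta\,\delta(u,p)\le f_i(u)+2\eta<h_i$.
\end{itemize}
So $Q$ contains every point $p$ with
\begin{equation}\label{eq:empty}
u\prec p\prec v\qquad\text{and}\qquad f_i(p)\le\max\{f_i(u),f_i(v)\}\ \text{ for all } i\in T .
\end{equation}

Finitely many of the neighborhoods $U$ cover $M$, and their number depends only on $Q$. Assign each Delaunay edge to a neighborhood containing its rigid pair. Flatness and condition~\eqref{eq:empty} are invariant under homotheties. Hence every edge assigned to $U$ is a flat arc $u\to v$ in the coordinates of $U$, and no $p\in S$ satisfies~\eqref{eq:empty} for it. We split these edges into four graphs.
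\begin{itemize}
\item The edges with $f_i(u)>f_i(v)$ for all $i\in T$ form a graph of type A. Indeed, if $u\to v$ and $u\to v'$ are such edges and $v\prec v'$, then $v$ satisfies~\eqref{eq:empty} for $u\to v'$. This case includes all the edges if $T$ is empty.
\item The edges with $f_i(u)<f_i(v)$ for all $i\in T$ form a graph of type A after we reverse $s$ and all arcs.
\item For the remaining edges we have $|T|=2$. Those with $\alpha_u>\alpha_v$ and $\beta_u<\beta_v$ form a graph of type B, since~\eqref{eq:empty} becomes~\eqref{eq:B}.
\item Those with $\alpha_u<\alpha_v$ and $\beta_u>\beta_v$ form a graph of type B after we exchange $\alpha$ and $\beta$.\qed
\end{itemize}
\end{proof}

Lemmas~\ref{lem:A}--\ref{lem:decomp} give $c_Q(n)\le\big(O(L^4\rect(n))\big)^N$. By Theorem~\ref{thm:rect} we have $L=O(\rect(n))$, and $\rect(n)\ge2$ for $n\ge2$. This proves the upper bound in Theorem~\ref{thm:main}.

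\section{Lower Bounds}\label{sec:lb}

\begin{lemma}\label{lem:lbpoly}
If $Q\subset\R^3$ is a polytope, then $c_Q(n)\ge\rect(n)$.
\end{lemma}
\begin{proof}
Choose affine coordinates in which $\{(s,0,0):0\le s\le1\}$ is an edge of $Q$, and the two facets containing it have inequalities $\alpha\le0$ and $\beta\le0$. Given a finite planar set, map each of its points $(x,y)$ to $(x,\eta y,-\eta y)$, where $\eta>0$ is small.

Each edge of the rectangle Delaunay graph is cut out by a rectangle $[a,b]\times[c,d]$ having no point of the set on its boundary. The image of $(x,y)$ lies in the homothet $(b-a)Q+(a,\eta d,-\eta c)$ if and only if
\[
\frac{1}{b-a}\,\big(x-a,\ \eta(y-d),\ \eta(c-y)\big)\in Q .
\]
The two chosen inequalities say that $c\le y\le d$. As $\eta\to0$, the displayed point tends to $(\frac{x-a}{b-a},0,0)$. This limit satisfies all the other facet inequalities strictly if $a<x<b$, and lies outside $Q$ if $x\notin[a,b]$. So for small $\eta$ every edge of the rectangle Delaunay graph becomes a Delaunay edge for $Q$.
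\qed\end{proof}

\subsection{Bodies that are not polytopes}

For a boundary point $b$ of $Q$, let $K(b)$ be the closed cone of outer normal vectors at $b$. We use three notions for a vector $d$.
\begin{itemize}
\item It \emph{enters} at $b$ if $\ip{\nu}{d}<0$ for all nonzero $\nu\in K(b)$. Equivalently, $b+td$ is an interior point of $Q$ for some $t>0$.
\item It \emph{leaves} at $b$ if $\ip{\nu}{d}>0$ for some $\nu\in K(b)$. Then $b+td'\notin Q$ for all $t>0$ and all $d'$ close to $d$.
\item It \emph{grazes} $b$ if both $d$ and $-d$ leave at $b$. This is an open condition on $d$.
\end{itemize}
We call nonzero vectors $d_1,\dots,d_n$ a \emph{ladder} if for all $i<j$ there is a boundary point at which $d_i$ enters, and at which $d_{i+1},\dots,d_{j-1}$ and $-d_j$ all leave.

\begin{lemma}\label{lem:ladder}
If $Q$ has a ladder of length $n$, then some set of $n$ points has a complete Delaunay graph.
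\end{lemma}
\begin{proof}
Put $p_k=R^{-k}d_k$, with $R$ large. For $i<j$, take the boundary point $b$ given by the definition, and fix $t>0$ such that $b+td_i$ is interior. With $\lambda=R^{-i}/t$, consider the homothet $p_j+\lambda(Q-b)$. It contains $p_k$ if and only if $b+(p_k-p_j)/\lambda\in Q$. In particular it contains $p_j$. As $R\to\infty$:
\begin{itemize}
\item $(p_i-p_j)/\lambda\to td_i$, so it contains $p_i$;
\item for $k<i$ we have $|p_k-p_j|/\lambda\to\infty$, so it misses $p_k$;
\item for $i<k<j$ we have $R^k(p_k-p_j)\to d_k$, so it misses $p_k$;
\item for $k>j$ we have $R^j(p_k-p_j)\to-d_j$, so it misses $p_k$.
\end{itemize}
One sufficiently large $R$ works for all pairs.
\qed\end{proof}

Let $G(d)$ be the set of extreme points of $Q$ that are grazed by $d$. We construct ladders in two different ways, according to whether the sizes of these sets are bounded.

\begin{lemma}\label{lem:unbounded}
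If $\sup_d|G(d)|=\infty$, then $Q$ has ladders of every length.
\end{lemma}
\begin{proof}
Let $Q$ contain a ball with center $o$ and radius $\rho$, and cover the boundary of $Q$ by finitely many sets of diameter less than $\rho$. By the pigeonhole principle, one of them contains a set $B$ of $2(n-1)^2+1$ extreme points that are all grazed by a common vector. The set $V$ of vectors grazing every point of $B$ is open and nonempty. Choose $b_0\in B$ and put $e=o-b_0$. Then $b+e$ is an interior point for every $b\in B$, so $e$ enters at $b$. Hence
\[
D_b=\{\nu\in K(b):\ip{\nu}{e}=-1\}
\]
is a compact convex set generating the cone $K(b)$. Let $H_b(y)=\max_{\nu\in D_b}\ip{\nu}{y}$. For $y\in V$, both $H_b(y)$ and $H_b(-y)$ are positive.

Two continuous functions either agree on all of $V$, or differ at every point of some nonempty open subset. So after shrinking $V$ finitely many times, we may assume that any two of the functions $y\mapsto H_b(y)$ agree either everywhere or nowhere on $V$. We may assume the same of the functions $y\mapsto H_b(-y)$. Fix $y\in V$.

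Suppose that three points $b\in B$ give the same pair $(H_b(y),H_b(-y))$. Their functions $H_b$ then agree near $y$ and near $-y$. The set of maximizers in the definition of $H_b(y)$ is the subdifferential of $H_b$ at $y$. So the three sets $D_b$ share a vector $\nu^+$ with $\ip{\nu^+}{y}>0$ and a vector $\nu^-$ with $\ip{\nu^-}{y}<0$. These vectors are distinct and have the same inner product $-1$ with $e$, so they are not parallel. The three extreme points thus lie on the line where two supporting planes meet, which is impossible.

It follows that $H_b(y)$ or $H_b(-y)$ takes at least $n$ values on $B$. Replacing $y$ by $-y$ if necessary, we obtain points $b_1,\dots,b_n$ and numbers $t_1,\dots,t_n$ with
\[
t_1>H_{b_1}(y)>t_2>H_{b_2}(y)>\dots>t_n>H_{b_n}(y)>0 .
\]
Put $d_k=y+t_ke$. For $\nu\in D_{b_i}$ we have $\ip{\nu}{d_k}=\ip{\nu}{y}-t_k$. This is always negative if $k=i$, and it takes both signs if $k>i$. So $d_i$ enters at $b_i$, and every later $d_k$ grazes $b_i$. These vectors form a ladder.
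\qed\end{proof}

For the other case we use a theorem of Klee~\cite{Klee}: a convex body in $\R^d$ is a polytope if all its orthogonal projections to two-dimensional subspaces are polygons.

\begin{lemma}\label{lem:bounded}
If $Q\subset\R^3$ is not a polytope and $\sup_d|G(d)|<\infty$, then $Q$ has ladders of every length.
\end{lemma}
\begin{proof}
Let $N\ge1$ be an upper bound on all $|G(d)|$. Let $U$ be the set of nonzero vectors $d$ such that the plane $d^\perp$ cannot be covered by $N$ cones of the form $K(b)$. If $K(b_1),\dots,K(b_N)$ cover $d^\perp$, then $Q$ has the same projection to $d^\perp$ as the convex hull of $b_1,\dots,b_N$. So $U$ is nonempty by Klee's theorem. The boundary of $Q$ is compact, and the relation $\nu\in K(b)$ is closed. Hence a nonzero limit of vectors outside $U$ is outside $U$, and $U$ is open.

Choose a unit vector $d\in U$ with $|G(d)|$ maximum. Since grazing is an open condition, $G(d')=G(d)$ for all $d'$ in an open neighborhood $V\subset U$ of $d$. As $d\in U$, some unit vector $\nu_0\in d^\perp$ lies in none of the closed cones $K(b)$, $b\in G(d)$. Choose orthonormal coordinates with $d=(0,0,1)$ and $\nu_0=(1,0,0)$. For $\eta>0$ and indices in $\{1,\dots,n\}$, put
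\[
d_k=(-\eta^2k^2,\ \eta k,\ 1),\qquad
\nu_{ij}=\big(1,\ \eta(i+j),\ -\eta^2(ij+\tfrac12)\big).
\]
Take $\eta$ so small that every $d_k$ lies in $V$, and no $\nu_{ij}$ lies in a cone $K(b)$ with $b\in G(d)$. We have
\[
\ip{\nu_{ij}}{d_k}=\eta^2\big((k-i)(j-k)-\tfrac12\big).
\]

Given $i<j$, choose an extreme point $b$ with $\nu_{ij}\in K(b)$. The formula shows that $d_{i+1},\dots,d_{j-1}$ and $-d_j$ leave at $b$. It also shows that $-d'$ leaves at $b$ for all $d'$ near $d_i$. But $b\notin G(d)$, so no vector of $V$ grazes $b$. Hence $\ip{\nu}{d'}\le0$ for all $\nu\in K(b)$ and all $d'$ near $d_i$. This forces $\ip{\nu}{d_i}<0$ for all nonzero $\nu\in K(b)$, so $d_i$ enters at $b$.
\qed\end{proof}

Lemmas~\ref{lem:lbpoly}--\ref{lem:bounded} complete the proof of Theorem~\ref{thm:main}. They also characterize polytopes in every higher dimension.

\begin{corollary}
Let $Q$ be a convex body in $\R^d$, where $d\ge3$. If $Q$ is not a polytope, then $c_Q(n)=n$ for all $n$. If it is a polytope, then $c_Q(n)=O(n^{1-\delta})$ for some $\delta=\delta(Q)>0$.
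\end{corollary}
\begin{proof}
Put the origin in the interior of $Q$. If $Q$ is not a polytope, then Klee's theorem, applied to the polar body, gives a two-dimensional subspace whose intersection with $Q$ is not a polygon. Let $E$ be a three-dimensional subspace containing it. Then $Q\cap E$ is not a polytope, and each of its homothets in $E$ is the intersection of $E$ with a homothet of $Q$. Theorem~\ref{thm:main} applies.

The second statement is the monotone subsequence argument of~\cite{HPS}. Let $Q$ have $m$ facets, and put $\delta=2^{1-m}$. By the Erd\H{o}s--Szekeres theorem, any $n$ points contain a sequence of at least $n^{\delta}$ points along which every $f_i$ is monotone. A homothet containing two terms of the sequence contains all the terms between them. So every second term can receive the same new color. Removing these points and repeating uses $O(n^{1-\delta})$ colors.
\qed\end{proof}

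\section{Applications to other coloring problems}\label{sec:appl}

In this section $Q$ is a convex body in $\R^3$, and $c=c_Q(n)$. The reductions below are standard. Each of the colorings considered is in particular proper, so the lower bounds of Theorem~\ref{thm:main} apply to all of them.

\paragraph{Conflict-free colorings.}
A coloring is \emph{conflict-free} if every nonempty hyperedge has a vertex whose color is not repeated in it. It is \emph{$k$-strong conflict-free} if every hyperedge $e$ has at least $\min\{|e|,k\}$ such vertices. We follow the method of Even \emph{et al.}~\cite{ELRS} and of Horev, Krakovski and Smorodinsky~\cite{HKS}.

\begin{corollary}
Fix $k\ge1$. If $Q$ is a polytope, then any $n$ points have a $k$-strong conflict-free coloring with $\exp(O(\log n/\log\log n))$ colors. Otherwise $n$ colors can be necessary.
\end{corollary}
\begin{proof}
Color the points properly, then refine the coloring by properly coloring each color class, and so on for $k$ rounds. A hyperedge with a repeated color gains a color in the next round. So we use at most $c^k$ colors, and every hyperedge $e$ receives at least $\min\{|e|,k+1\}$ of them. Give a new final color to the largest class, remove it, and repeat. This takes $O(c^k\log n)$ steps.

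If a hyperedge loses two or more points in one step, then it had a repeated color in that step. It therefore had at least $k+1$ colors, and at least $k$ of its points remain. After the last such step, its points are removed one at a time, and they receive unique colors. If there is no such step, all its colors are unique.
\qed\end{proof}

\paragraph{Choosability.}
A hypergraph is \emph{$\ell$-choosable} if it can be properly colored from any assignment of lists of $\ell$ colors to its vertices.

\begin{corollary}
If $Q$ is a polytope, then every primal hypergraph on $n$ points is $\exp(O(\log n/\log\log n))$-choosable. Otherwise lists of size $n$ can be necessary.
\end{corollary}
\begin{proof}
Fix a proper coloring with $c$ classes, and send each color appearing in the lists to a uniformly random class, independently. If $\ell>c\ln n$, a given vertex has no list color sent to its own class with probability $(1-1/c)^\ell<1/n$. So for some outcome every vertex has such a color, and choosing it gives a proper coloring.
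\qed\end{proof}

\end{document}
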